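\documentclass[prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\DeclareMathOperator{\sech}{sech}
\begin{document}

\title{Analytic Theory of the Turning Point in the Interface Instability of Holographic Binary Superfluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An, Li, Xia and Zeng found numerically that the fastest growing wave number $k_0$ of the interface between two holographic superfluids first rises and then falls with the relative velocity. They attributed the maximum to the crowding of vortices and proposed that it is universal. We solve the linear stability problem of the same model analytically in a controlled limit of low temperature and weak intercomponent coupling. The dispersion relation is obtained in closed form over the whole unstable band. From it we prove that $k_0$ is non-monotonic in an explicit range of couplings, with a turning velocity that scales as $T^{3/2}\mu^{-1/2}$. The maximum is caused by depletion of the bulk condensate under the interface. It occurs while the vortex spacing is still parametrically larger than the vortex size, so the crowding criterion is not universal. The existence of the turning point also depends on the interaction: at larger coupling, a bunching instability takes over before any maximum is reached.
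\end{abstract}

\maketitle

\textbf{Introduction--}
An interface between two superfluids that slide past each other is subject to the quantum Kelvin-Helmholtz instability (KHI), first observed in $^3$He~\cite{Blaauwgeers}. The sharp-interface theory, including friction, is well established~\cite{Volovik,Takeuchi10}. For condensates described by the Gross-Pitaevskii equation (GPE), the most unstable wave number $k_0$ increases with the relative velocity $v$. It grows as $v^2$ for a thin interface, and as $v$ once the wavelength drops below the interface width~\cite{Suzuki,Kokubo}. Related results are known for magnetic domain walls in spinor condensates~\cite{Takeuchi22}.

A different behavior appears at strong coupling. An, Li, Xia and Zeng~\cite{An} computed the quasi-normal modes (QNMs) and the time evolution of a holographic binary superfluid. They found that $k_0(v)$ has a maximum, and reported this feature to be independent of temperature and interaction. Their heuristic explanation places the maximum where the mean spacing $4\pi/v$ of the emitted vortices equals the vortex diameter $2R$. A later study treated co-flowing components, also numerically~\cite{AnCoflow}. To our knowledge the non-monotonicity has not been derived in any regime. The difficulty is that it involves wavelengths comparable to the interface width, where the sharp-interface theory does not apply.

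In this work we identify a limit of the model of Ref.~\cite{An} in which this range of wavelengths can be solved. At low temperature the counterflow interface is, to leading order, a holomorphic texture, and it has zero modes at every wave number $k<v$. Lifting their degeneracy gives the dispersion relation~\eqref{disp}. We use it to establish the turning point, to locate it, and to test its universality. The reduction to Eq.~\eqref{disp} is a systematic asymptotic expansion in $T/T_c$. The turning point is then proved from Eq.~\eqref{disp} by elementary inequalities. No numerical input is used.

\textbf{Holographic model--}
The model contains two scalars $\Psi_i$ of mass squared $-2$ and unit charge under one Maxwell field, with interaction $\frac{\nu}{2}|\Psi_1|^2|\Psi_2|^2$ and $\nu>0$. They are probes on the Schwarzschild-AdS$_4$ black brane, as in Ref.~\cite{HHH}. We put the horizon at $z=1$, so that $T=3/4\pi$. With $\Psi_i=z\Phi_i$, the field equations are
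\begin{equation}\label{eom}
D_\alpha D^\alpha\Phi_i=z\Phi_i+\frac{\nu}{2}|\Phi_j|^2\Phi_i\quad(j\neq i),\qquad
\partial_\alpha F^{\alpha\beta}=-2\sum_i\mathrm{Im}\,(\Phi_i^*D^\beta\Phi_i).
\end{equation}
Indices are raised with the metric $-f\,dt^2-2\,dt\,dz+dx^2+dy^2$, where $f=1-z^3$. At $z=0$ we impose $\Phi_i=0$, $A_t=\mu$ and $A_x=A_y=0$. The condensates are $\mathcal O_i=\partial_z\Phi_i|_{z=0}$, and $T/T_c=\mu_c/\mu$. Our small parameter is $\epsilon=1/\mu$.

Following the standard decomposition of a charged doublet~\cite{BFN}, we write
\begin{equation}\label{param}
\Phi_{1,2}=\frac{\phi\,e^{i\chi}\,e^{\pm Z/2}}{\sqrt{2\cosh X}},\qquad Z=X+iY .
\end{equation}
Thus $\phi$ is the total amplitude, $\tanh X$ is the polarization and $Y$ is the relative phase.

Let $\phi_0(z)$ be the amplitude and $\rho$ the charge density of the homogeneous one-component superfluid. For $\mu\gg1$ the charge sits in a boundary layer of thickness $1/\mu$. Outside the layer, $\phi_0=\phi_\infty u(z)$ with $\phi_\infty\propto\mu$ and
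\begin{equation}\label{u}
u(z)=\frac{\Gamma(2/3)^2}{\Gamma(1/3)}\,{}_2F_1\!\left(\tfrac13,\tfrac13;1;1-z^3\right).
\end{equation}
The interface dynamics depends on this background through
\begin{equation}\label{coef}
M_0=\int_0^1\phi_0^2\,dz,\quad r=\frac{\rho}{2\mu M_0},\quad K=\frac{\nu}{2M_0}\int_0^1\phi_0^4\,dz,\quad
\gamma=\frac{\phi_0(1)^2}{\rho},\quad \ell^2=\frac{\int_0^1u\,\mathsf L^{-1}u\,dz}{\int_0^1u^2\,dz}.
\end{equation}
Here $\mathsf L=-\partial_zf\partial_z+z$ is the positive operator with a Dirichlet condition at $z=0$ and regularity at $z=1$.

The quantity $M_0$ is the stiffness of the texture $Z$, and $r$ is the superflow stiffness divided by $M_0$. The gauge field screens a superflow outside the layer but does not screen the texture, so $r\sim\epsilon$ is small. The coefficient $K\sim\nu\mu^2$ measures immiscibility, $\ell$ is a healing length of order one, and $\gamma$ measures absorption by the horizon. Appendix~\ref{app:A} shows that $\gamma$ tends to a constant with
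\begin{equation}\label{gamma}
0<\gamma\le\frac{2}{\pi}\,\frac{\Gamma(2/3)^4}{\Gamma(1/3)^2}<0.3 .
\end{equation}

We define a velocity scale and two dimensionless parameters,
\begin{equation}\label{scales}
v_1^2=\frac{3r}{4\ell^2},\qquad w=\frac{v^2}{v_1^2},\qquad \eta=\frac{K}{r v_1^2},
\end{equation}
and take $\epsilon\to0$ at fixed $w,\eta>0$. In physical units $v_1\propto T^{3/2}\mu^{-1/2}$ and $\eta\propto\nu(\mu/T)^4$. In this limit $Z$ is independent of $z$, and the bulk equations reduce to (Appendix~\ref{app:B})
\begin{equation}\label{eff}
2\mu r(\gamma-i)\,\partial_tZ=\nabla^2Z-\tanh X\,(\nabla Z)^2+K\tanh X+\Big(2ir\bm W-\frac{\ell^2}{2}\nabla\mathcal E\Big)\cdot\nabla Z ,
\end{equation}
\begin{equation}\label{W}
\mathcal E=\sech^2\!X\,|\nabla Z|^2,\qquad \bm W=\nabla\chi+\tfrac12\tanh X\,\nabla Y,\qquad \nabla\cdot\bm W=0 .
\end{equation}
Here $\nabla=(\partial_x,\partial_y)$, $(\nabla Z)^2=\nabla Z\cdot\nabla Z$, and $\bm W$ is the boundary superflow. The first two terms on the right of Eq.~\eqref{eff} are $O(\epsilon)$. The other terms are $O(\epsilon^2)$, and the omitted ones are $O(\epsilon^3)$.

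Equation~\eqref{eff} is a damped relative of the incompressible hydrodynamics of ferromagnetic condensates~\cite{Lamacraft}. Its small oscillations at $\nu=0$ are the type II Goldstone modes found in Ref.~\cite{AmadoII}. The $\ell^2$ term arises because a texture depletes the bulk condensate.

\textbf{Stationary configuration--}
Counterflow with phase gradients $\pm v/2$ corresponds to $Y=vy$, $\chi=0$ and $X=X(x)$. The boundary profiles are then $|\mathcal O_{1,2}|^2\propto1\pm\tanh X$. Without the $\ell^2$ term, Eq.~\eqref{eff} has the exact solution
\begin{equation}
X=x/\delta,\qquad \delta^{-2}=K+(1-r)v^2 .
\end{equation}
Up to a reflection, this is the profile used as a fit in Ref.~\cite{An}. It also reproduces two features seen there: the law $\delta\propto\nu^{-1/2}$ at rest, and the initial narrowing with $v$. The narrowing is absent for the GPE, which has $r=1$.

Keeping all terms to first order in $\epsilon$, we find
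\begin{equation}\label{wall}
X=vx+\frac{K-rv^2}{2v}\,x+\frac{\ell^2v^2}{2}\tanh vx .
\end{equation}
At leading order $Z=v(x+iy)$, a holomorphic texture of the Belavin-Polyakov type~\cite{BP}. The uniform domains on either side are stable, as we check in Appendix~\ref{app:C}.

\textbf{Dynamical interface instability--}
Every holomorphic $Z$ annihilates the leading terms of Eq.~\eqref{eff}. The perturbations
\begin{equation}\label{modes}
\delta Z=a_+e^{k(x+iy)}+a_-e^{-k(x+iy)}
\end{equation}
are therefore zero modes at leading order. The physical perturbation is $\sech X\,\delta Z$, so they are localized on the interface when $p\equiv k/v$ lies in $(0,1)$. All other texture modes are damped.

We project the $O(\epsilon^2)$ terms onto these modes, in the spirit of the moduli space approximation~\cite{Manton}. The calculation in Appendix~\ref{app:C} gives
\begin{equation}\label{amp}
\frac{2\mu}{v^2}(\gamma-i)\,\dot a_\pm=-m\,a_\pm+d\,\bar a_\mp ,
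\end{equation}
where
\begin{equation}\label{md}
m=p^2\Big[\frac{\eta}{w}-\frac w2(1-p^2)\Big],\qquad d=(1-wp)\,\frac{\sin\pi p}{\pi}.
\end{equation}
The interface QNMs, with time dependence $e^{-i\omega t}$, therefore obey
\begin{equation}\label{disp}
\boxed{\ \omega=\frac{iv^2}{2\mu}\,\Lambda,\qquad (\gamma\Lambda+m)^2+\Lambda^2=d^2\ }
\end{equation}
up to corrections that vanish as $T/T_c\to0$.

The combination $m-d$ is the energy of bending the interface ($a_+=\bar a_-$). The combination $m+d$ is the energy of bunching its twist $\partial_yY$ ($a_+=-\bar a_-$). For $p\to0$ we obtain $\mathrm{Im}\,\omega=kv/(2\mu\sqrt{1+\gamma^2})$. At $\gamma=0$ this is the classical KHI rate for a velocity jump $v/\mu$.

Long waves grow for every $w>0$, so there is no velocity threshold on the scale $v_1$. However, for small $w$ the unstable band has width $\propto v^3$ and the peak growth rate is $\propto v^4$. Such a steep onset can resemble the threshold reported in Ref.~\cite{An}.

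Let $k_0(v)$ be the wave number that maximizes $\mathrm{Im}\,\omega$ over all $p$ and both roots of Eq.~\eqref{disp}. In case of a tie we take the largest maximizer. Appendix~\ref{app:D} proves the following two statements for every $\gamma$ allowed by Eq.~\eqref{gamma}.

\emph{(i) Turning point.} For $0<\eta\le1/3$,
\begin{equation}\label{turn}
k_0(v_1)>0.32\,v_1>k_0(\sqrt2\,v_1),\qquad k_0(v)\to0\ \text{ as }v\to0 .
\end{equation}
Hence $k_0$ is non-monotonic. Its maximum over $0<v\le\sqrt2\,v_1$ is attained at a velocity $v_*$ with
\begin{equation}\label{vstar}
0.32\,v_1<v_*<\sqrt2\,v_1,\qquad\text{so that}\qquad v_*\sim T\sqrt{T/T_c}\,.
\end{equation}

\emph{(ii) Dependence on the interaction.} Let $v_b=(K/2\ell^2)^{1/4}$, and take $\eta\to\infty$ at fixed $v/v_b$. Then $k_0$ increases strictly for $v<v_b$. At $v_b$ it jumps upward, because a bunching mode with wave number of order $v$ becomes the fastest one.

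The inequalities in Eq.~\eqref{turn} are strict, so they survive the higher-order corrections at sufficiently low temperature. They are uniform in $\gamma$ and $\eta$ and understate the decrease. For $\eta\to0$, evaluating Eq.~\eqref{disp} shows that $k_0/v_1$ falls between the two velocities from about $0.33$ to $0.28$ if $\gamma=0$, and from about $0.35$ to $0.31$ if $\gamma=0.3$.

The origin of the maximum is the factor $1-wp$ in $d$. Its first term is the hydrodynamic drive of the KHI. Its second term comes from depletion. Stronger texture gradients push out more condensate and so gain energy, which makes neighboring parts of the twist attract. The same amplitude effect is known to favor the collapse of semilocal strings~\cite{Hindmarsh}. Here it stiffens the interface against bending, and it cancels the drive at
\begin{equation}
k=v_1^2/v .
\end{equation}
While $v\ll v_1$, a faster flow widens the unstable band. Once $v\gtrsim v_1$, the zero of $d$ enters the band and moves toward longer waves, taking $k_0$ with it. For this competition to occur at $v\ell\ll1$ we need $r\ll1$, so the regime has no counterpart in the GPE.

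We can now test the criterion $v_*=2\pi/R$ of Ref.~\cite{An}, where $R$ is the radius of a single-component vortex. That radius does not depend on $\nu$. It is at most of order $1/T$, the longest healing length of the amplitude, which is set by the gap of $\mathsf L$. Equation~\eqref{vstar} then gives
\begin{equation}
v_*R=O\big(\sqrt{T/T_c}\big)\to0
\end{equation}
in place of $2\pi$. The maximum is reached when the vortices that the interface would emit are still far apart. Moreover, statements (i) and (ii) concern systems with the same $R$ and different $\nu$, and they behave differently.

\textbf{Discussion--}
We have derived the dispersion relation of the holographic counterflow interface at low temperature and used it to prove that $k_0(v)$ turns over. This establishes analytically the effect discovered in Ref.~\cite{An} and supplies a mechanism within linear theory. It also shows that neither the vortex-spacing criterion nor the independence of the interaction holds in general. The bunching mode is a further prediction, which a QNM computation could test.

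Our results hold in the probe limit, for $T\ll T_c$ and $\nu$ of order $(T/\mu)^4$. We have not given rigorous bounds on the remainder of the expansion. The main parameter point of Ref.~\cite{An}, $\nu=1$ and $T/T_c=0.677$, lies outside this regime. We do not compute its turning velocity, and we do not dispute the numerical agreement with $2\pi/R$ found there. Following the maximum numerically between the two regimes would show whether depletion also controls that case.

\appendix
\section*{Appendices}

\section{The homogeneous superfluid at low temperature}\label{app:A}

With $A\equiv A_t$, the homogeneous equations are
\begin{equation}
(f\phi')'+(A^2/f-z)\phi=0,\qquad fA''=2\phi^2A,\qquad \rho=-A'(0).
\end{equation}
A related low-temperature analysis appears in Ref.~\cite{Siopsis}. In the layer $z\sim1/\mu$ both fields are of order $\mu$, and at leading order
\begin{equation}\label{inner}
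\phi''=-A^2\phi,\qquad A''=2\phi^2A,\qquad \phi(0)=0,\qquad A(0)=\mu .
\end{equation}
Outside the layer $A$ is exponentially small and $\mathsf L\phi=0$. The solution regular at the horizon is $\phi_\infty u$, with $u$ given by Eq.~\eqref{u} and $u(0)=1$. Its slope is of order $\mu$, whereas slopes in the layer are of order $\mu^2$. Matching therefore requires $\phi'\to0$ and $A\to0$ at the far end of the layer. With these conditions Eq.~\eqref{inner} has the first integral
\begin{equation}\label{first}
\tfrac12A'^2=\phi'^2+A^2\phi^2 .
\end{equation}

\emph{Existence.} Fix $\phi'(0)=1$ and $A'(0)=-\sqrt2$, and vary $A(0)>0$. For small $A(0)$, the field $A$ vanishes before $\phi'$ does. For large $A(0)$ the order is reversed. Either first zero is simple, so both cases are open. The two zeros cannot coincide, since Eq.~\eqref{first} would then force $A\equiv0$.

Some intermediate value therefore gives $A>0$ and $\phi'>0$ for all $z$. Then $A$ decays exponentially, and so does $\phi'$ by Eq.~\eqref{first}. Hence $\phi$ increases to a finite limit $\phi_\infty$. Rescaling to $A(0)=\mu$ gives $\phi_\infty\propto\mu$ and $\rho\propto\mu^2$.

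\emph{Nondegeneracy.} Let $(\delta\phi,\delta A)$ be a bounded solution of the linearization of Eq.~\eqref{inner} that vanishes at $z=0$. Multiply the two equations by $\delta\phi$ and $\delta A$, integrate, and eliminate the cross term. This gives
\begin{equation}
\int_0^\infty\Big\{\phi^2\big[(\delta\phi/\phi)'\big]^2+\tfrac12\delta A'^2+\phi^2\delta A^2\Big\}dz=0 .
\end{equation}
So $\delta A=0$, and its equation then gives $\delta\phi=0$. A small perturbation of the layer thus changes $\phi_\infty$ and $\rho$ only in proportion to its size.

\emph{Bound on $\gamma$.} Since $\phi\le\phi_\infty$ and $A'<0$,
\begin{equation}
A'^2=-\int_z^\infty4\phi^2AA'\,dz\le2\phi_\infty^2A^2 .
\end{equation}
Equation~\eqref{first} then gives $\phi'\le A\sqrt{\phi_\infty^2-\phi^2}$. Using $\phi$ as the integration variable,
\begin{equation}
\rho=\int_0^\infty2\phi^2A\,dz\ge\int_0^{\phi_\infty}\frac{2\phi^2\,d\phi}{\sqrt{\phi_\infty^2-\phi^2}}=\frac\pi2\phi_\infty^2 .
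\end{equation}
Therefore $\gamma=\phi_\infty^2u(1)^2/\rho\le2u(1)^2/\pi=0.298\ldots$, which is Eq.~\eqref{gamma}.

\section{Reduction of the bulk equations}\label{app:B}

Multiply the equation for $\Phi_1$ by $\Phi_2$ and subtract the same expression with $1\leftrightarrow2$. The result is
\[
D_\alpha(\Phi_1\Phi_2\,\partial^\alpha Z)=-\tfrac\nu2\phi^2\tanh X\,\Phi_1\Phi_2 ,
\]
where $D$ acts with charge two. Define $V_\alpha=\partial_\alpha\chi+\frac12\tanh X\,\partial_\alpha Y-A_\alpha$. Then Eq.~\eqref{eom} becomes, exactly,
\begin{gather}
\partial_\alpha(\phi^2\partial^\alpha Z)+\phi^2\big(2iV^\alpha-\tanh X\,\partial^\alpha Z\big)\partial_\alpha Z+\tfrac\nu2\phi^4\tanh X=0,\label{BZ}\\
\partial_\alpha\partial^\alpha\phi=\Big[z+V^\alpha V_\alpha+\tfrac14\sech^2\!X\,\big(\partial^\alpha Z\,\partial_\alpha\bar Z+\nu\phi^2\big)\Big]\phi,\label{Bphi}\\
\partial_\alpha F^{\alpha\beta}=-2\phi^2V^\beta,\qquad F=\Omega-dV,\qquad \Omega=\tfrac12\sech^2\!X\,dX\wedge dY.\label{BV}
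\end{gather}
The homogeneous state has $V^z=0$ and $V^t=A_t/f$.

For the stationary interface and its slow modes the counting is
\begin{equation}\label{count}
\nabla\sim\epsilon^{1/2},\qquad \partial_t\sim\nu\phi^2\sim\epsilon^2,\qquad \nabla^2Z-\tanh X(\nabla Z)^2=O(\epsilon^2),\qquad \partial_zZ=O(\epsilon^2).
\end{equation}
The last estimate is verified below. Estimates for $Z$ are understood with the weight $\sech X$.

\emph{Amplitude.} Outside the layer, Eq.~\eqref{Bphi} reads $\mathsf L\phi=-\frac14\mathcal E\phi+O(\mu\epsilon^2)$, where $\mathcal E\sim\epsilon$. The texture changes the slope presented to the layer by $O(\mu\epsilon)$. This is a fraction $O(\epsilon^2)$ of the slopes inside the layer. The direct terms $\mathcal E$ and $\bm V^2$ are smaller than $A_t^2$ by a factor $\epsilon^3$.

By nondegeneracy, the texture changes $\phi_\infty$ and $\rho$ only by a fraction $O(\epsilon^2)$. The layer thus imposes a Dirichlet condition, and $\delta\phi=-\frac14\mathcal E\phi_\infty\mathsf L^{-1}u$. It follows that
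\begin{equation}\label{M}
M\equiv\int_0^1\phi^2dz=M_0\Big[1-\frac{\ell^2}{2}\mathcal E+O(\epsilon^2)\Big].
\end{equation}

\emph{Vector field.} Outside the layer $V$ has a mass of order $\mu$, so $V^\beta\simeq-\partial_\alpha\Omega^{\alpha\beta}/2\phi^2$. This gives $\bm V=O(\epsilon^{7/2})$ and $V^t,V^z=O(\epsilon^5)$, which are negligible.

Inside the layer, the spatial components obey $\bm V''=2\phi^2\bm V$ at leading order, with $\bm V|_{z=0}=\bm W$. This is the equation obeyed by $A_t$, so $\bm V=\bm WA_t/\mu$. Up to relative errors $O(\epsilon)$,
\begin{equation}\label{J}
\int_0^1\phi^2\bm V\,dz=\frac{\rho}{2\mu}\bm W,\qquad \int_0^1\phi^2V^t\,dz=\frac\rho2 .
\end{equation}
Next, integrate the conservation law $\partial_\alpha(\phi^2V^\alpha)=0$ over $z$. The spatial terms are individually of order $\mu\epsilon=1$. The time derivative of the charge is $O(\epsilon^2)$, and the horizon flux is $O(\epsilon^3)$. Hence $\nabla\cdot\bm W=0$ at leading order.

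\emph{Texture.} In Eq.~\eqref{BZ}, the term $\partial_z(f\phi^2\partial_zZ)$ is balanced by terms of size $\phi^2\epsilon^2$ outside the layer. Inside the layer, whose width is $\epsilon$, they are of size $\phi^2\epsilon$. Integrating from $z=0$, where $\phi$ vanishes, gives $\partial_zZ=O(\epsilon^2)$ as assumed. The $z$ dependence of $Z$ thus affects the transverse terms of Eq.~\eqref{BZ} only at order $\mu^2\epsilon^3$.

Now integrate Eq.~\eqref{BZ} over $0<z<1$. The total derivative $\partial_z(f\phi^2\partial_zZ-\phi^2\partial_tZ)$ leaves only the horizon term $-\phi_0(1)^2\partial_tZ$. Horizon expressions for damping coefficients of this kind are familiar~\cite{Donos}. With Eq.~\eqref{J} we obtain
\begin{equation}
\big[\phi_0(1)^2-i\rho\big]\partial_tZ=\nabla\cdot(M\nabla Z)-M\tanh X(\nabla Z)^2+\frac{i\rho}{\mu}\bm W\cdot\nabla Z+KM_0\tanh X+O(\mu^2\epsilon^3).
\end{equation}
Dividing by $M$ and using Eq.~\eqref{M} gives Eq.~\eqref{eff}.

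The fields eliminated here describe amplitude modes, massive vector modes and sound. In this slow background they carry positive free energy, which the horizon can only absorb. They give no further instabilities.

\section{Linear instability around the stationary configuration}\label{app:C}

We measure $x$ and $y$ in units of $1/v$ and abbreviate
\begin{equation}
S=\sech x,\quad H=\tanh x,\quad \bar\partial=\partial_x+i\partial_y,\quad \kappa=\frac K{v^2}=\frac{r\eta}{w},\quad b=\ell^2v^2=\frac{3rw}{4}.
\end{equation}
The parameters $\kappa$, $b$ and $r$ are all $O(\epsilon)$. For the background $X=x+X_1$, $Y=y$, Eq.~\eqref{eff} gives
\begin{equation}
X_1''-2HX_1'+(\kappa-r)H+2bS^2H=0 .
\end{equation}
The solution with bounded slope is $2X_1'=\kappa-r+bS^2$, which is Eq.~\eqref{wall}.

A perturbation $g=\delta Z$ obeys
\begin{equation}\label{lin}
\frac{2\mu r}{v^2}(\gamma-i)\,\partial_tg=\mathsf D_0g+\mathsf D_1g,\qquad \mathsf D_0=\nabla^2-2H\bar\partial ,
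\end{equation}
where $\mathsf D_1=O(\epsilon)$.

\emph{Leading order.} On the Fourier component $e^{ipy}$ with $p>0$,
\[
\mathsf D_0=S^{-2}(\partial_x+p)S^2(\partial_x-p).
\]
This operator is self-adjoint and non-positive with weight $S^2$. Its kernel is spanned by $e^{px}$, which is normalizable only for $p<1$.

Acting on $Sg$, the operator $-\mathsf D_0$ becomes $\mathsf A^\dagger\mathsf A$ with $\mathsf A=\partial_x+H-p$. Its nonzero spectrum is that of
\begin{equation}
\mathsf A\mathsf A^\dagger=-\partial_x^2+1+p^2-2pH\ge(1-p)^2 .
\end{equation}
Since $\gamma>0$, all modes outside the kernel are damped. Spin waves on twisted magnetic walls are also studied in Ref.~\cite{Faridi}.

\emph{First order.} We need $\mathsf D_1$ only on holomorphic $g$, for which $\bar\partial g=0$. Write $\xi=\mathrm{Re}\,g$. For holomorphic $Z$ we have $\mathcal E=2\sech^2\!X\,|\partial_xZ|^2$, so
\[
\delta\mathcal E=4S^2(\partial_x\xi-H\xi).
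\]
Write the superflow as $\bm W=\frac12(-\partial_y\psi,\partial_x\psi)$. The curl of Eq.~\eqref{W} gives $\nabla^2\psi=\nabla^2\ln\cosh X$. Thus $\delta\psi$ equals $H\xi$ minus the harmonic function that makes it decay at large $|x|$.

For any holomorphic $G$,
\[
\big(2ir\bm W-\tfrac b2\nabla\mathcal E\big)\cdot\nabla G=-\bar\partial\big(r\psi+\tfrac b2\mathcal E\big)\,\partial_xG .
\]
The remaining first-order terms are $-2HX_1'\,\partial_xg+S^2(\kappa-2X_1')\xi$. Inserting $X_1'$ and collecting terms,
\begin{equation}\label{D1}
\mathsf D_1g=H(bS^2-\kappa)\,\partial_xg+S^2(r-bS^2)\,\xi-\bar\partial\big[r\,\delta\psi+2bS^2(\partial_x\xi-H\xi)\big].
\end{equation}
For the modes~\eqref{modes}, the $e^{ipy}$ components are
\begin{equation}
g:\ a_+e^{px},\qquad \xi:\ \tfrac12\big(a_+e^{px}+\bar a_-e^{-px}\big),\qquad \delta\psi:\ \tfrac12\big[a_+(H-1)e^{px}+\bar a_-(H+1)e^{-px}\big],
\end{equation}
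and $\bar\partial$ acts as $\partial_x-p$.

The solvability condition is obtained by integrating Eq.~\eqref{lin} against $S^2e^{px}$. The required integrals are $N_n=\int S^ne^{2px}dx$, which satisfy
\begin{equation}
N_2=\frac{2\pi p}{\sin\pi p},\qquad N_{n+2}=\frac{n^2-4p^2}{n(n+1)}N_n,\qquad \int HS^ne^{2px}dx=\frac{2p}{n}N_n .
\end{equation}
The three contributions are as follows.
\begin{itemize}
\item The $\kappa$ term gives $-\kappa p^2N_2\,a_+$.
\item The $r$ terms combine to $r[S^2\xi-(\partial_x-p)\delta\psi]=rp(1+H)e^{-px}\bar a_-$. They give $2rp\,\bar a_-$.
\item After one integration by parts, the $b$ terms give
\end{itemize}
\begin{equation}
b\,a_+\!\int\! e^{2px}\Big[pHS^4-\tfrac12S^6+2S^4(p-H)^2\Big]dx-b\,\bar a_-\!\int\!\Big[\tfrac12S^6+2S^4(p^2-H^2)\Big]dx
=bp^2N_4\,a_+-\tfrac83bp^2\,\bar a_- .
\end{equation}
The sum of the three is $rN_2(-ma_++d\bar a_-)$, with $m$ and $d$ as in Eq.~\eqref{md}. This proves Eq.~\eqref{amp} for $a_+$. The equation for $a_-$ follows from the symmetry $(x,y,Z)\to(-x,-y,-Z)$. The determinant of the system for $(a_+,\bar a_-)$ is Eq.~\eqref{disp}.

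\emph{The band edge.} Far from the interface, Eq.~\eqref{eff} gives the minority component an energy proportional to
\[
k_x^2+\big[k-(1-r/2)v\big]^2+K-r^2v^2/4
\]
in the original units. The domains are therefore stable for $K>r^2v^2/4$. This holds in our limit, since $K\sim\epsilon^2$ and $r^2v^2\sim\epsilon^3$. At $\nu=0$ it fails for every $v\ne0$, in agreement with Ref.~\cite{AmadoLandau}.

The gap of $\mathsf D_0$ closes in the window $|p-1|\lesssim\epsilon^{1/2}$. There the low-lying states extend over at least $\epsilon^{-1/2}$ interface widths, and at the order retained they feel only the positive gap $K$. This agrees with the limits $m\to\eta/w$ and $d\to0$ as $p\to1$. The window does not compete for $k_0$.

\emph{Checks.} At $\nu=0$ a global $SU(2)$ rotation requires a zero mode at $p=1$, and indeed $m=d=0$ there.

For a second check, drop the superflow term. The static energy density is then $\frac14M_0(\mathcal E+K\sech^2\!X-\frac14\ell^2\mathcal E^2)$, and the interface tension is
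\[
\sigma(v)=M_0\Big(v+\frac{K}{2v}-\frac{\ell^2v^3}{3}\Big).
\]
At fixed total twist, the bending stiffness is $\sigma-v\sigma'\propto K+\frac23\ell^2v^4$, and the bunching stiffness is $v^2\sigma''\propto K-2\ell^2v^4$. These are the coefficients of $p^2$ in $rv^2(m-d)$ and $rv^2(m+d)$.

\section{The fastest growing mode}\label{app:D}

Primes now denote $p$ derivatives, and $p_0=k_0/v$. We use four consequences of Eq.~\eqref{disp}.
\begin{enumerate}
\item[(a)] A real root satisfies $\Lambda^2=d^2-(\gamma\Lambda+m)^2\le d^2$.
\item[(b)] A non-real root has real part $-\gamma m/(1+\gamma^2)$.
\item[(c)] If $|d|>|m|$, exactly one root is positive. If $m\ge|d|$, no root grows.
\item[(d)] If $|d|>|m|$, the derivative of the positive root has the sign of $dd'-(\gamma\Lambda+m)m'$.
\end{enumerate}

\emph{Proof of (i).} Let $0<\eta\le1/3$ and $0<\gamma\le0.3$. For $w\le2$ the function $d$ is concave on $[0,1/2]$, because $d''=-2w\cos\pi p-\pi(1-wp)\sin\pi p$.

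First take $w=1$ and $0<p\le0.32$. Then
\[
m=-p^2\big[\tfrac12(1-p^2)-\eta\big],\qquad m'=-p(1-2\eta-2p^2).
\]
Both are negative, with $|m|\le p^2/2$ and $|m'|\le p$. At $p=0.32$ we have $d=0.1827\ldots$ and $d'=0.0956\ldots$. Concavity gives $d>0.571p>|m|$ and $d'>0.095$ on the whole interval. Therefore
\begin{equation}
dd'-(\gamma\Lambda+m)m'\ge dd'-mm'>0.054\,p-\tfrac12p^3>0 .
\end{equation}
The growth rate increases throughout $(0,0.32]$, so $k_0(v_1)>0.32\,v_1$.

Next take $w=2$. Then $m=-p^2(1-\eta/2-p^2)$ and $d(1-p)=-d(p)$. We need the values
\[
d(0.16)=0.1042\ldots,\quad d(0.2)=0.11225\ldots,\quad d(0.225)=0.1136\ldots,\quad d(0.3)=0.1030\ldots,
\]
and $d'(0.225)=0.0047\ldots$. By concavity, $|d|<0.115$ everywhere, and $|d|\ge0.105$ only within $(0.16,0.3)\cup(0.7,0.84)$. In particular, every positive root has $\gamma\Lambda<0.0345$.
\begin{enumerate}
\item At $p=0.2$ we have $-0.0384\le m<0$, so $|\gamma\Lambda+m|\le0.0384$. By (a) and (c), $\Lambda>0.105$. The maximal growth rate therefore exceeds $0.105$.
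\item Since $m\ge-1/4$, non-real roots have real part at most $0.075$. The maximum is thus attained by a real root. By (a), it lies in one of the two intervals above.
\item On $(0.7,0.84)$ we have $-m\ge p^2(5/6-p^2)>0.09$, so $|\gamma\Lambda+m|>0.055$. Then $\Lambda^2<0.115^2-0.055^2<0.105^2$, which excludes this interval.
\item On $[0.225,0.3]$ we have $0.0396<-m<0.082<d$ and $-m'\ge2p(5/6-2p^2)>0.32$. Hence $(\gamma\Lambda+m)m'>0.0016$, while $dd'<0.0006$. By (d), the growth rate decreases on this interval.
\end{enumerate}
It follows that $p_0<0.225$, and so $k_0(\sqrt2\,v_1)<0.225\sqrt2\,v_1<0.32\,v_1$.

Finally, $k_0<v$ for every $v$. So $k_0\to0$ as $v\to0$, and $k_0<0.32\,v_1$ whenever $v\le0.32\,v_1$. The largest maximizer of a continuous function is upper semicontinuous in its parameters, so $k_0$ attains its maximum. By the bounds just proved, it does so inside the interval~\eqref{vstar}. $\square$

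\emph{Proof of (ii).} Put $s=\eta/w^2-\frac12=\frac32(v_b/v)^4-\frac12$, so that $m=wp^2(s+p^2/2)$. The limit is $w\to\infty$ at fixed $s$.

Suppose first that $v<v_b$, which means $s>1$. We have $m\ge swp^2$ and $|d|\le p|1-wp|$. By (c), growth requires $q\equiv wp<1/(1+s)$. With $L=w\Lambda$, the limiting dispersion relation is
\begin{equation}
(\gamma L+sq^2)^2+L^2=q^2(1-q)^2 .
\end{equation}
Write $L=q(1-q)\sin\vartheta$ and $\gamma L+sq^2=q(1-q)\cos\vartheta$, with $0<\vartheta<\pi/2$. Let $h=\cos\vartheta-\gamma\sin\vartheta$. By (d), a stationary point satisfies $1-2q=2sq\cos\vartheta$. Therefore
\begin{equation}\label{stat}
h=\frac{sq}{1-q}>0,\qquad h\cos\vartheta=\frac{1-2q}{2(1-q)} .
\end{equation}
Both $h$ and $\cos\vartheta$ decrease with $\vartheta$. The second equation thus makes $\vartheta$ an increasing function of $q$, and the first then makes $s$ strictly decreasing in $q$. Hence the stationary point is unique and is the maximum, and its $q$ increases with $v$.

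Since $h\le\cos\vartheta$, Eq.~\eqref{stat} gives $2s^2q^2\le(1-q)(1-2q)$, so $q\le1/3$. Moreover,
\begin{equation}
-\frac{d\ln s}{d\ln q}\le\frac1{1-q}-\frac{d\ln(h\cos\vartheta)}{d\ln q}=\frac1{1-2q}\le3 .
\end{equation}
Now $k_0=v_1\eta^{-1/4}q\,(s+\frac12)^{1/4}$, so $d\ln k_0/d\ln q\ge1-\frac34>0$. Thus $k_0$ increases strictly with $v$.

Suppose next that $v>v_b$, which means $-\frac12<s<1$. At fixed $p$,
\[
m/w=p^2(s+p^2/2),\qquad d/w\to-\frac{p\sin\pi p}{\pi}.
\]
For small fixed $p$ this gives $-d>|m|$, so the bunching energy $m+d$ is negative. By (c) there is a growing mode with $\Lambda$ of order $w$. Wave numbers with $p\to0$ have $\Lambda/w\to0$, so $p_0$ stays bounded away from zero. Consequently $k_0$ is of order $v_1\eta^{1/4}$ above $v_b$, compared with $v_1\eta^{-1/4}$ below it. $\square$

\end{document}
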